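# Twin paradox and the optimal retrieval of entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two detectors follow the worldlines of the twin paradox and couple to the vacuum of a massless scalar field for a proper time $T$ around the same clock reading. We determine how much entanglement they can acquire when the switching is optimized. For any piecewise analytic trip, the optimum is $\exp[-(\Lambda+o(1))/T]$ as $T\to0$, where $\Lambda$ is fixed by an explicit integral operator. No probe does better at any coupling strength. The exponent generically jumps when the acceleration does, and it tends to zero when the age gap makes the returned twins null separated. Twins a distance $L$ apart retrieve exponentially *more* than they could before the trip, unless their age gap reaches a threshold between $1.5L$ and $1.7L$.

## I. Introduction

Differential ageing shifts the events that two twins label by the same clock reading. It therefore changes the vacuum correlations sampled by detectors that they carry. Hari, Barman and Kothawala [1] studied this numerically, for one family of trips and a fixed Gaussian switching (see [2] for quantum clocks on the same trips). They found that the entanglement falls and then recovers, and that reversals of the acceleration mark its profile. In their examples the genuinely harvested part settles below its initial value, and the passage from spacelike to timelike separation leaves no trace.

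A fixed switching cannot distinguish entanglement that is unavailable from entanglement that the switching misses. We therefore ask for the *largest* retrievable amount. To our knowledge, its decay rate has not been determined in four dimensions even for detectors at rest. Reznik, Retzker and Silman [3] derived the lower bound $e^{-(L/T)^3}$ on the negativity and reported numerical support for $e^{-(L/T)^2}$. Gaussian switchings were analyzed in [4], and Morote-Balboa and Perche [5] optimized the switching numerically through a truncated eigenvalue problem. For the field in two balls, exponential decay has been observed numerically [6,7]. Exact results exist for two intervals in two dimensions [8,9]. The special case $L=0$ below reduces to the chiral current of [8], and the Bessel zero that governs it also appears in [9]. We claim no novelty for that case.

We use pointlike two-level probes $A$ and $B$ with gap $\omega>0$, initially in their ground states. They couple to a massless field in four-dimensional Minkowski spacetime through $\mu\,\chi_I m_I\Phi(z_I)$, where $\chi_I$ is the switching function and $m_I$ the monopole operator. Measure proper time from a clock reading $\tau_0$, and put $f_I(x)=\chi_I(x)e^{i\omega x}$. The excitation probabilities and the exchange amplitude, divided by $\mu^2$, are

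$$
\mathcal I_I[f_I]=\iint \overline{f_I(x)}f_I(x')\,G_W\big(z_I(x),z_I(x')\big),\qquad
M[f_A,f_B]=\iint f_A(x)f_B(y)\,G_F\big(z_A(x),z_B(y)\big).
\tag{1}
$$

Here $G_W$ is the Wightman function and $G_F$ its time-ordered version. The coefficient of $\mu^2$ in the negativity is [1,4]

$$
\mathcal N=\max\Big\{0,\ \tfrac12\Big[\sqrt{(\mathcal I_A-\mathcal I_B)^2+4|M|^2}-\mathcal I_A-\mathcal I_B\Big]\Big\}.
\tag{2}
$$

We study two optimal quantities for the window $|x|<h$, where $h=T/2$.

- $\mathcal N_{\max}$ is the supremum of $\mathcal N$ over real smooth $\chi_A,\chi_B$ supported in the window, with $|\chi_I|\le1$.
- $E$ is the supremum of the vacuum logarithmic negativity over finite sets of modes obtained by smearing $\Phi$ along the two worldline segments. It involves no perturbation theory.

The paper is arranged as follows. Section II describes the trips and constructs the exponent $\Lambda$ from geodesic intervals. Section III diagonalizes the noise of a single detector. Section IV proves that both optimal quantities decay as $e^{-\Lambda/T}$, and then follows $\Lambda$ through and after the trip. Section V collects the conclusions. Throughout, $C$ denotes a positive constant that may change from line to line.

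## II. Twin paradox and geodesic separation

### A. Setting up the twins

Bob rests at the spatial origin, with proper time $\tau=t$. Alice follows a timelike worldline $(t_A(\tau),\mathbf X_A(\tau))$ with $t_A(0)=0$. It has continuous velocity and is piecewise real analytic, and it need not be collinear. For $\tau\le0$ and $\tau\ge T_\star$ she rests at one fixed point, a distance $L\ge0$ from Bob. In between she does not meet him. The age gap is

$$\Delta=t_A(T_\star)-T_\star .$$

The trip of [1] has accelerations $g,-g,g$ for proper times $T_\star/4,\,T_\star/2,\,T_\star/4$, so that $\Delta=(4/g)\sinh(gT_\star/4)-T_\star$.

Call $\tau_0$ a *regular reading* if Alice's worldline is analytic near $\tau_0$ and the squared interval $\sigma^2$ between the twins at that reading is nonzero. For small $T$ no light ray then joins the two segments. The field commutator between them vanishes, for timelike as well as spacelike separation. All the entanglement below is therefore genuinely harvested in the sense of [10].

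### B. Geodesic interval and the retrieval exponent

At a regular reading, define

$$
H(x,x')=\frac1{\sigma^2(z_A(x),z_A(x'))}+\frac1{(x-x')^2},\qquad
K(x,y)=\frac1{\sigma^2(z_A(x),z_B(y))}.
\tag{3}
$$

Both are real analytic near the origin. For $H$ this holds because $-\sigma^2/(x-x')^2$ is analytic, symmetric and equal to 1 on the diagonal. Their Taylor coefficients thus obey $|H_{mn}|,|K_{mn}|\le CR^{-m-n}$ for some $R>0$.

For $b\in L^2(0,\xi)$, put

$$
e_n(k)=\frac{\sqrt k\,(ik)^n}{(n+1)!},\qquad c_n(b)=\int_0^\xi b\,e_n\,dk,
$$

and define

$$
Q_\xi=\|b_A\|^2+\|b_B\|^2+\sum_{m,n} H_{mn}\,\overline{c_m(b_A)}\,c_n(b_A)+2\,\mathrm{Re}\sum_{m,n} K_{mn}\,c_m(b_A)\,c_n(b_B).
\tag{4}
$$

With $v=(b_A,\overline{b_B})$ this is $\langle v,(1+X_\xi)v\rangle$, where $X_\xi$ is a self-adjoint Hilbert–Schmidt operator. The *retrieval exponent* is

$$
\Lambda(\tau_0)=2\pi\xi_*,\qquad \xi_*=\sup\{\xi:\ Q_\xi\ge0\}.
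\tag{5}
$$

**Lemma 1.** We have $0<\xi_*<\infty$. The operator $1+X_\xi$ has a positive lower bound for $\xi<\xi_*$ and a negative eigenvalue for $\xi>\xi_*$.

*Proof.* Since $\|X_\xi\|\to0$ as $\xi\to0$, we have $\xi_*>0$. Finiteness is proved in Appendix A. The claim for $\xi>\xi_*$ follows from (5) and compactness.

Suppose that $Q_\xi(v)=0$ with $\xi<\xi'<\xi_*$, and extend $v$ by zero. It is then a null vector of the nonnegative form $Q_{\xi'}$, so $v=-X_{\xi'}v$. Each component of the right side is $\sqrt k$ times an entire function, and it vanishes on $(\xi,\xi')$. Hence $v=0$, and compactness gives the lower bound. ∎

### C. Evaluating the kernel

Let $\lambda(\xi)$ be the norm on $L^2(0,\xi)$ of the kernel

$$\mathcal K(k,k')=\sum_{m,n}K_{mn}\,e_m(k)\,e_n(k').$$

When $H=0$, Lemma 1 shows that $\xi_*$ is the unique root of $\lambda(\xi)=1$, with $\lambda<1$ below it and $\lambda>1$ above it. The root is therefore continuous in the parameters of $K$.

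To compute $\mathcal K$, use the transform $x^my^n\mapsto(ik)^m(ik')^n/(m!\,n!)$. By the beta integral, $\sqrt{kk'}\,\mathcal K$ for a product of two functions is the convolution of their transforms. Expanding in $p$ gives

$$
\frac1{(1+\alpha x)(1-\beta y)+pxy}\ \longmapsto\ e^{-i\alpha k+i\beta k'}I_0\big(2\sqrt{pkk'}\big).
$$

Let $K$ be the product of two such factors, with parameters $(\alpha_j,\beta_j,p_j)$. Set $\alpha=\alpha_1-\alpha_2$ and $\beta=\beta_1-\beta_2$. Apart from the phase $e^{-i(\alpha_1+\alpha_2)k/2+i(\beta_1+\beta_2)k'/2}$, which does not affect norms, $\mathcal K$ equals

$$
\frac1{\sqrt{kk'}}\int_0^k\!dl\int_0^{k'}\!dl'\,
e^{-i\alpha(l-k/2)+i\beta(l'-k'/2)}\,
I_0\big(2\sqrt{p_1ll'}\big)\,I_0\big(2\sqrt{p_2(k-l)(k'-l')}\big).
\tag{6}
$$

For $\alpha=\beta=0$ and $p_1=p_2=p$, this is $p^{-1/2}I_1(2\sqrt{pkk'})$. In particular, with $\nu=1/d$,

$$
K=\frac1{(d+x-y)^2}\quad\Longrightarrow\quad
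\mathcal K=\nu\,e^{-i\nu(k-k')}I_1\big(2\nu\sqrt{kk'}\big).
\tag{7}
$$

The power series of $I_1$ shows that (7) is a positive operator. Let $j=2.4048\ldots$ be the first zero of $J_0$.

**Lemma 2.** The kernel (7) has norm 1 at $\xi=j|d|/2$.

*Proof.* Remove the phases and rescale to $\nu=1$. Put $\psi(k)=k^{-1/2}J_0(2\sqrt{\xi(\xi-k)})$. Termwise integration gives

$$
\int_0^\xi I_1(2\sqrt{kk'})\,\psi(k')\,dk'
=\frac1{\sqrt k}\sum_{n\ge1,\,m\ge0}\frac{k^n(-\xi)^m\xi^{n+m}}{n!\,m!\,(n+m)!}
=\psi(k)-\frac{J_0(2\xi)}{\sqrt k}.
$$

At $2\xi=j$, the function $\psi$ is a positive, square-integrable eigenfunction with eigenvalue 1. The kernel is symmetric and pointwise positive, so this eigenvalue is its norm. ∎

## III. Excitations due to non-uniform acceleration

Along Alice's worldline, $G_W$ is the inertial distribution $-1/[4\pi^2(x-x'-i0)^2]$ plus $H/4\pi^2$ (compare [11]). Between the two segments, $G_F=K/4\pi^2$. Define

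$$
\mathcal I[f]=\frac1{4\pi^2}\int_0^\infty k\,\Big|\int fe^{ikx}dx\Big|^2dk,\qquad
c_n[f]=\frac1{2\pi}\int x^nf\,dx .
$$

For small $T$ and complex test functions supported in the window,

$$
\mathcal I_A=\mathcal I[f_A]+\sum H_{mn}\overline{c_m[f_A]}\,c_n[f_A],\qquad
\mathcal I_B=\mathcal I[f_B],\qquad
M=\sum K_{mn}c_m[f_A]\,c_n[f_B].
\tag{8}
$$

Since $H$ is real and symmetric, the commutator is the same on both worldlines:

$$
\mathcal C[f]=[\Phi(f),\Phi(f)^\dagger]=\mathcal I[\bar f]-\mathcal I[f]=\frac1{2\pi i}\int\bar f f'\,dx .
$$

For $f=\chi e^{i\omega x}$ with $|\chi|\le1$, it lies between $0$ and $\omega T/2\pi$.

The next lemma connects the detectors to the form (4).

**Lemma 3.** Let $\xi>0$ and $\varepsilon=(1+e^{2\pi\xi/T})^{-1}$. There are functions $e_n^T$ and a linear map $f\mapsto b$ from test functions on the window, with dense range in $L^2(\mathbb R)$, such that

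$$
\mathcal I[f]+\varepsilon\,\mathcal C[f]=\|b\|^2,\qquad c_n[f]=\int b\,e_n^T\,dk .
$$

As $T\to0$, $e_n^T\to e_n\mathbf 1_{(0,\xi)}$ in $L^2$. For each $r>0$ there are $C$ and $T_0$, independent of $n$ and $\xi$, such that $\|e_n^T\|\le Cr^ne^{C\xi}$ for $T<T_0$.

*Proof.* Use the thermal time of the window [12], defined by $x=h\tanh(\theta/2)$, and write $f=\int\tilde f(s)e^{is\theta}ds$. The inertial two-point function becomes the Unruh correlator at unit acceleration. With $\bar n=(e^{2\pi s}-1)^{-1}$,

$$
\mathcal I[f]=\int s\,\bar n\,|\tilde f|^2ds,\qquad \mathcal C[f]=\int s\,|\tilde f|^2ds .
\tag{9}
$$

Set $k=Ts$ and $b(k)=\tilde f(s)\,[s(\bar n+\varepsilon)/T]^{1/2}$. This gives the first identity. The weight $s(\bar n+\varepsilon)$ is positive and comparable to $1+|s|$, so the range is dense because test functions are dense in $H^{1/2}(\mathbb R)$.

For the moments, consider

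$$
\Big(\frac{z+h}{z-h}\Big)^{is}=\exp\Big[\frac{ik}h\,\mathrm{artanh}\frac hz\Big].
$$

Its boundary values above and below $(-h,h)$ are $e^{is\theta}e^{\pm\pi s}$. Integrating around the cut yields

$$
\int_{-h}^hx^ne^{is\theta}dx=\frac{\pi k\,P_n(k)}{\sinh\pi s},\qquad
P_n(k)=\frac1{ik}\oint_{|z|=r}\frac{dz}{2\pi i}\,z^n\Big(e^{(ik/h)\,\mathrm{artanh}(h/z)}-1\Big).
$$

Hence $e_n^T=P_n\sqrt w$, where

$$
w(k)=\frac{k}{4(\bar n+\varepsilon)\sinh^2\pi s}
=\frac{k}{(1-\varepsilon)\,(1-e^{-2\pi k/T})\,(1+e^{2\pi(k-\xi)/T})}.
$$

As $T\to0$, we have $P_n\to(ik)^n/(n+1)!$, and $w\to k\mathbf 1_{(0,\xi)}$ almost everywhere. For $T\le r$,

$$
|P_n|\le2r^ne^{2|k|/r},\qquad
w\le2(|k|+T)\,e^{-\pi\,\mathrm{dist}(k,[0,\xi])/T}.
$$

Once $\pi/T>1+4/r$, these estimates give the norm bound. They also justify dominated convergence. ∎

## IV. Entanglement between twins

### A. Entanglement negativity

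**Theorem 1.** Let $\tau_0$ be a regular reading of any trip.

(a) For each $\delta>0$, all sufficiently small $T$ and every gap,
$$\mathcal N_{\max}\le\frac{\omega T}{2\pi}\,e^{-(\Lambda-\delta)/T}.$$

(b) Suppose that $\omega T^2\to\infty$ and $T\log\omega\to0$ in fixed units, for example $\omega\propto T^{-3}$. Then
$$\lim_{T\to0}T\log\mathcal N_{\max}=-\Lambda(\tau_0).$$

*Proof.* Introduce

$$
q_\varepsilon(f_A,f_B)=\mathcal I_A+\mathcal I_B+2\,\mathrm{Re}\,M+\varepsilon\big(\mathcal C[f_A]+\mathcal C[f_B]\big).
$$

By (8) and Lemma 3, $q_\varepsilon=\langle v,(1+X^T_\xi)v\rangle$. Here $X_\xi^T$ is obtained from $X_\xi$ by replacing $e_n$ with $e_n^T$. Taking $r<R$ in Lemma 3 gives

$$
\|X_\xi^T-X_\xi\|_{\rm HS}\to0,\qquad \|X_\xi^T\|_{\rm HS}\le Ce^{C\xi},
\tag{10}
$$

where $X_\xi$ is extended by zero. Lemma 1 now has two consequences for small $T$.

1. If $\xi<\xi_*$, then $q_\varepsilon\ge0$.
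2. If $\xi>\xi_*$, there are test functions with $\|v\|=1$ and $q_\varepsilon\le-2\gamma$, where $\gamma>0$ is independent of $T$.

Equation (2) can be written as

$$
\mathcal N=\max\Big\{0,\ -\min_{|\zeta_A|^2+|\zeta_B|^2=1}q_0(\zeta_Af_A,\zeta_Bf_B)\Big\}.
\tag{11}
$$

The first consequence therefore gives $\mathcal N\le\varepsilon\max_I\mathcal C[f_I]\le\varepsilon\,\omega T/2\pi$. Since $\varepsilon\le e^{-2\pi\xi/T}$ and $\xi<\xi_*$ is arbitrary, this proves (a).

The test functions in the second consequence are complex. Appendix B converts them into real switchings with $|\chi_I|\le1$ on a window of length $(1+\delta)T$, for any fixed $\delta>0$. These achieve $\mathcal N\ge T^2\varepsilon/C$. Hence $\liminf T\log\mathcal N_{\max}\ge-2\pi(1+\delta)\xi$. Letting $\delta\to0$ and $\xi\downarrow\xi_*$ proves (b). ∎

### B. Arbitrary coupling strength

**Theorem 2.** At every regular reading, $\lim_{T\to0}T\log E=-\Lambda(\tau_0)$.

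Moreover, take any two initially uncorrelated probes. Let each undergo a unitary in the algebra generated by its own operators and the field along its segment. The supremum of their final logarithmic negativity, over all such probes and unitaries, is $E$.

*Proof.* Choose finite-dimensional spaces of real test functions on the two segments, each with nondegenerate commutator. Every finite set of test functions is contained in such a pair of spaces. The vacuum restricts to a Gaussian state of these modes. Its logarithmic negativity is $\sum_{\tilde\nu_i<1}(-\log\tilde\nu_i)$, where $\tilde\nu_i$ are the symplectic eigenvalues of the partially transposed covariance matrix, normalized to 1 for an oscillator ground state [13].

Let $S=\frac12\langle\{O^\dagger,O\}\rangle$ for $O=\Phi_A(f_A)+\Phi_B(\overline{f_B})$. The commutator $[O,O^\dagger]$ is $\mathcal C[f_A]-\mathcal C[f_B]$. Partial transposition changes it to $\widetilde{\mathcal C}=\mathcal C[f_A]+\mathcal C[f_B]$, and

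$$q_\varepsilon=S-(\tfrac12-\varepsilon)\,\widetilde{\mathcal C}.$$

In Williamson normal form, $S=\frac12\sum\tilde\nu_i(|\zeta_i|^2+|\zeta_i'|^2)$ and $\widetilde{\mathcal C}=\sum(|\zeta_i|^2-|\zeta_i'|^2)$. The number of negative directions of $q_\varepsilon$ on the chosen modes is therefore

$$n(\varepsilon)=\#\{i:\ \tilde\nu_i<1-2\varepsilon\}.$$

For $\xi>\xi_*$ and small $T$, some choice of modes has $n(\varepsilon)\ge1$. This gives $E\ge2\varepsilon$.

Now fix $\xi_1<\xi_*$, with corresponding $\varepsilon_1$. For small $T$, every choice of modes has $n(\varepsilon_1)=0$. For smaller $\varepsilon$, $n(\varepsilon)$ is at most the number of eigenvalues of $X_\xi^T$ below $-1$. By (10), $n(\varepsilon)\le Ce^{C\xi}\le C\varepsilon^{-CT}$. Thus

$$
\sum_{\tilde\nu_i<1}(-\log\tilde\nu_i)\le2\sum_{\tilde\nu_i<1}(1-\tilde\nu_i)
=4\int_0^{\varepsilon_1}n(\varepsilon)\,d\varepsilon\le C\varepsilon_1^{\,1-CT}.
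$$

The factor $\varepsilon_1^{-CT}$ stays bounded as $T\to0$, and the estimate is uniform in the choice of modes. Letting $\xi$ and $\xi_1$ tend to $\xi_*$ proves the limit.

For unitaries involving finitely many modes, the probes' logarithmic negativity is at most $E$, by monotonicity under local operations [13]. General unitaries are strong limits of these, by Kaplansky's density theorem. The probe states then converge in trace norm, and lower semicontinuity preserves the bound. Conversely, swapping the modes into oscillator probes, as in [7], approaches $E$. ∎

### C. Changes of acceleration

Let Alice move along the $X$ axis. At the reading $\tau_0$, denote her rapidity by $\kappa$ and her signed proper acceleration by $a$. Put $U=t_A-X_A-\tau_0$ and $V=t_A+X_A-\tau_0$, so that $\sigma^2=-UV\ne0$.

**Theorem 3.** Suppose that the acceleration is piecewise constant.

(a) Within a leg, $\xi_*$ is the unique value at which the kernel (6) has norm $|UV|$, where

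$$
p_1=\frac{e^{-\kappa}}{U^2},\quad p_2=\frac{e^{\kappa}}{V^2},\quad
\alpha=a+\frac{e^{-\kappa}}U-\frac{e^\kappa}V,\quad \beta=\frac1U-\frac1V .
\tag{12}
$$

Whatever the value of $a$, one has $\Lambda\ge\pi j\min\{|U|e^{\kappa/2},\,|V|e^{-\kappa/2}\}$.

(b) At a junction where $a$ changes from $a_-$ to $a_+$, the exponent has one-sided limits. For fixed $U,V,\kappa,a_-$, these limits differ for all but finitely many $a_+$.

(c) At $(U,V,\kappa)=(-L,L,0)$,
$$\Lambda|_{a=2/L}<\Lambda|_{a=0}<\Lambda|_{a=-2/L}.$$
Consequently, for the outward trip of [1] with $g=2/L$ and sufficiently small $T_\star/L$, the exponent jumps at departure, at both reversals and at return.

*Proof.* (a) Parametrize Alice's leg by $x=(2/a)\tanh[a(\tau-\tau_0)/2]$. In this variable her two-point function, including the measure, is exactly inertial, so $H=0$. Her window changes length by a factor that tends to 1. Since $E$ is independent of the parametrization and increases with the windows, the proof of Theorem 2 gives the same $\Lambda$ in either variable.

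Her null coordinates advance by $e^{\mp\kappa}x/(1\pm ax/2)$, and $d\tau/dx=(1-a^2x^2/4)^{-1}$. The cross kernel, including this Jacobian, is

$$
K=-\frac1{\big[(U-y)(1+ax/2)+e^{-\kappa}x\big]\big[(V-y)(1-ax/2)+e^{\kappa}x\big]} .
$$

This is $-1/(UV)$ times a product of the type in Sec. II C. The parameters are $\alpha_1=e^{-\kappa}/U+a/2$, $\alpha_2=e^\kappa/V-a/2$, $\beta_1=1/U$ and $\beta_2=1/V$, which gives (12).

Let $p=\max(p_1,p_2)$. Since $1/|UV|=\sqrt{p_1p_2}\le p$, Eq. (6) gives $|\mathcal K|\le\sqrt p\,I_1(2\sqrt{pkk'})$. Lemma 2 yields the bound on $\Lambda$.

(b) The limits exist by continuity of the root. Fix $\xi$ at the threshold belonging to $a_-$, and consider $\det(1-\mathcal K^\dagger\mathcal K)$ as a function of $a$. It is real analytic. By the Riemann–Lebesgue lemma and dominated convergence in (6), $\|\mathcal K\|_{\rm HS}\to0$ as $|a|\to\infty$, so the determinant tends to 1. It therefore has finitely many real zeros. Equality of the two limits requires $a_+$ to be one of them.

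(c) The inequalities are proved in Appendix C. As $T_\star\to0$, the data $(U,V,\kappa)$ at all four junctions tend to $(-L,L,0)$. Continuity finishes the proof. ∎

### D. Retrieval after the trip

Once Alice is back, $H=0$ and $K=[L^2-(\Delta+x-y)^2]^{-1}$. The trip enters only through $\Delta$, and $\Delta=0$ describes the twins before departure.

**Theorem 4.** Let $L>0$.

(a) For every $T$ and $\omega$, $\mathcal N_{\max}$ is nondecreasing in $\Delta$ on $[0,L-T)$ and nonincreasing on $(L+T,\infty)$.

(b) $\Lambda$ is strictly decreasing on $[0,L)$ and strictly increasing on $(L,\infty)$. As $d=|\Delta-L|\to0$,
$$\Lambda\sim\pi d\log(L/d).$$

(c) For $\Delta>L$, one has $\pi j(\Delta-L)\le\Lambda\le\pi j\Delta$. If instead $L=0$, then $\Lambda=\pi j\Delta$.

(d) Before departure, $8.2L<\Lambda<8.5L$. There is exactly one $\Delta_c>0$ at which $\Lambda$ returns to that value, and $1.5L<\Delta_c<1.7L$.

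*Proof.* (a) We have $\pm K=\int\Gamma(p)\,e^{-p(\Delta+x-y)}dp$, with

$$
\Gamma(p)=\frac{e^{-L|p|}}{2L}\ \ (\text{spacelike, sign }+),\qquad
\Gamma(p)=\mathbf 1_{p>0}\,\frac{\sinh Lp}{L}\ \ (\text{timelike, sign }-).
$$

Define

$$
f^R(x)=\overline{f(-x)},\qquad
\mathcal P_\Delta[f]=\frac1{4\pi^2}\int\Gamma(p)\,e^{-p\Delta}\Big|\int fe^{-px}dx\Big|^2dp .
$$

The map $f\mapsto f^R$ preserves $\mathcal I$ and the class of allowed switchings. The Cauchy–Schwarz inequality gives $|M|^2\le\mathcal P_\Delta[f_A]\,\mathcal P_\Delta[f_B^R]$, with equality when $f_B=f_A^R$. By (11),

$$
\mathcal N_{\max}=\sup_\chi\big(\mathcal P_\Delta[f]-\mathcal I[f]\big).
$$

In the timelike case, each $\mathcal P_\Delta[f]$ is nonincreasing in $\Delta$. In the spacelike case, each is convex in $\Delta$ and satisfies $\mathcal P_\Delta[f^R]=\mathcal P_{-\Delta}[f]$. The supremum is then convex and even, hence nondecreasing for $\Delta\ge0$.

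(b) Put $\phi_p(k)=\sum_ne_n(k)(-p)^n/n!$. The same representation gives

$$
\pm\langle\psi,\mathcal K\psi\rangle=\int\Gamma(p)\,e^{-p\Delta}\,|\langle\psi,\phi_p\rangle|^2dp .
\tag{13}
$$

For $\psi\ne0$, the entire function $p\mapsto\langle\psi,\phi_p\rangle$ is not identically zero. The maximum $\lambda$ of (13) over unit vectors is attained. It is therefore strictly decreasing for $\Delta>L$ and strictly convex for $|\Delta|<L$. In the latter range it is also even, by complex conjugation. This proves the monotonicity of $\Lambda$.

Next, let $J$ be the interval between $1/(\Delta+L)$ and $1/(\Delta-L)$. Partial fractions give

$$\pm K=\frac1{2L}\int_J\frac{d\nu}{\nu^2}\,\frac1{(\nu^{-1}+x-y)^{2}}.$$

By (7),

$$
\pm\mathcal K=\frac1{2L}\int_J\frac{d\nu}\nu\,e^{-i\nu(k-k')}I_1\big(2\nu\sqrt{kk'}\big).
\tag{14}
$$

The integrand is a positive operator for each $\nu$. Taking the trace and using $J\subset[-1/d,1/d]$,

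$$
\lambda\le\frac1{4L}\sum_{n\ge1}\frac{\xi^{2n}}{(n!)^2}\int_J\nu^{2n-2}d\nu\le\frac d{2L}\,e^{2\xi/d}.
\tag{15}
$$

Hence $\xi_*\ge\frac d2\log(2L/d)$.

Conversely, take $\xi=(1+\eta)\frac d2\log(L/d)$ with $\eta>0$. Test (14) on $e^{-ik/(\Delta-L)}\mathbf 1_{(\xi-d,\xi)}$, and retain only those $\nu$ within $1/\xi$ of the endpoint $1/(\Delta-L)$. For small $d$ this gives

$$
\lambda\ge\frac{d^2\cos1}{2L\xi}\,I_1\Big(\frac{2\xi}d-4\Big),
$$

which diverges as $d\to0$. The two bounds prove the asymptotic formula.

(c) For $L=0$, apply Lemma 2 directly. For $\Delta>L>0$, the kernel (14) is an average of the kernels (7) over $d\in[\Delta-L,\Delta+L]$, which gives the lower bound on $\Lambda$. Since $\sinh(Lp)/L\ge p$, the form (13) dominates its value at $L=0$, which gives the upper bound.

(d) Existence and uniqueness of $\Delta_c$ follow from (b), (c) and continuity. The constants are verified in Appendix C. ∎

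## V. Results and Conclusions

The largest entanglement available to the twins is $\exp[-(\Lambda+o(1))/T]$, with $\Lambda$ determined by (5) for any piecewise analytic trip. Ordinary two-level detectors attain this exponent at leading order, and no probe coupled along the same segments improves it at any order. For detectors at rest, it replaces the lower bounds of [3] by a two-sided law $e^{-cL/T+o(L/T)}$, with $8.2<c<8.5$.

The findings of [1] can now be separated into effects of the trip and effects of the switching.

1. The imprint of changing acceleration survives optimization. It appears as a jump in the exponent. Acceleration away from Bob can increase the available entanglement exponentially.
2. Incomplete retrieval is not intrinsic to the trip. While the returned twins' segments remain spacelike separated, ageing never lowers $\mathcal N_{\max}$, for any window length or gap. For short windows, the twins gain an exponentially large factor when $0<\Delta<\Delta_c$ and $\Delta\neq L$. They lose one when $\Delta>\Delta_c$.
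3. The passage from spacelike to timelike separation does leave an imprint on the optimum. The exponent has a cusp at $\Delta=L$, where it tends to zero.

These statements concern optimized, compactly supported switchings, so they do not conflict with the Gaussian plots of [1]. We have not determined the exponent for windows centred exactly on a junction or at null separation, nor the subexponential prefactor. The constant $\pi j\approx7.555$ agrees with the lattice estimate $7.6(1)$ for two balls [6], but our upper bounds cover only probes on the worldlines.

## Appendix A: Finiteness of the exponent

If Alice rests at Bob's position near $\tau_0$, Lemma 2 applies. Otherwise $D(x)=|\mathbf X_A(\tau_0+x)|$ is positive and analytic near $0$. Put $u_\pm(x)=t_A(\tau_0+x)-\tau_0\pm D(x)$. Then

$$K=-\frac1{(u_-(x)-y)(u_+(x)-y)} .$$

The numbers $u_\pm(0)$ are real, distinct and nonzero. Also $u_-'(0)>0$, because the worldline is timelike.

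Suppose that $Q_\xi\ge0$ for every $\xi$. Take $b_A=\sqrt k\,\mathbf 1_{(0,1)}$, and define

$$F_n=\sum_mK_{mn}c_m(b_A),\qquad \psi=\sum_nF_ne_n .$$

The choice $b_B=-\bar\psi\,\mathbf 1_{(0,\xi)}$ in (4) bounds $\int_0^\xi|\psi|^2$ uniformly in $\xi$. Thus $\psi\in L^2(0,\infty)$.

The generating function $F(y)=\sum F_ny^n$ satisfies

$$
F(y)=\oint\frac{dx}{2\pi i}\,G(x)K(x,y),\qquad
G(x)=\sum_m\frac{c_m(b_A)}{x^{m+1}}=i-x\,(e^{i/x}-1).
$$

The contour can be shrunk towards $0$, so $F$ is holomorphic away from $u_\pm(0)$. Termwise integration for small positive imaginary $y$ gives

$$
F(y)=-\frac1{y^2}\int_0^\infty\sqrt k\,\psi(k)\,e^{-ik/y}dk .
$$

This identity extends to the upper half-plane. There the Cauchy–Schwarz inequality yields $|F(y)|\le\|\psi\|/(2\,\mathrm{Im}\,y)$.

Now take $y=u_-(0)+i\eta$ with $\eta\downarrow0$. Enlarge the contour to a small fixed circle, on which the integral stays bounded. This crosses one pole $x_\eta$, defined by $u_-(x_\eta)=y$, with $i/x_\eta=u_-'(0)/\eta+O(1)$. Its residue has modulus

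$$
\frac{|G(x_\eta)|}{2\,|u_-'(x_\eta)\,D(x_\eta)|}\ \ge\ \frac{\eta}{C}\,e^{u_-'(0)/\eta}.
$$

This contradicts $|F|\le C/\eta$. Hence $\xi_*<\infty$.

## Appendix B: Real switching functions

Fix $\xi>\xi_*$ and $\delta>0$. Take $f_A,f_B$ with $\|v\|=1$ and $q_\varepsilon\le-2\gamma$, and let $f$ denote either of them. Constants here may depend on $\xi$ and $\delta$.

**Size of $f$.** We have $(1-\varepsilon)\mathcal I[f]+\varepsilon\mathcal I[\bar f]\le1$. Hence $\mathcal I[f]\le2$, $\mathcal C[f]\ge-2$ and $q_0\le-2\gamma+4\varepsilon$. Lemma 3 gives $|c_n[f]|\le Cr^n$ with $r=R/4$. By (9) and $d\theta/dx\ge2/h$,

$$
\frac1\varepsilon\ge\mathcal I[f]+\mathcal I[\bar f]=\int s\coth(\pi s)\,|\tilde f|^2ds\ge\frac{\|f\|_2^2}{\pi^2h}.
$$

Therefore $\|f\|_1\le Ch\,\varepsilon^{-1/2}$.

**Smoothing.** Let $N=\lceil1/h\rceil$. Let $\varphi$ be the $N$-fold convolution of a fixed smooth probability density, rescaled to have support in $(-\delta h/N,\delta h/N)$. Then $\varphi$ is supported in $(-\delta h,\delta h)$, and $\|\varphi^{(l)}\|_1\le(C/h^2)^l$ for $l\le N$.

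Put $f_1=f*\varphi$. The Fourier transform of $\varphi$ has modulus at most 1, so $\mathcal I[f_1]\le\mathcal I[f]$. The binomial formula gives

$$|c_n[f_1]-c_n[f]|\le C\big[(r+\delta h)^n-r^n\big].$$

The sums in (8) therefore change by $o(1)$.

**Taking the real part.** Define $\chi=2\,\mathrm{Re}(f_1e^{-i\omega x})$. Then $\chi e^{i\omega x}=f_1+f_2$, where $f_2=\overline{f_1}\,e^{2i\omega x}$. Integrate by parts $N$ times. For the moments, use Cauchy's estimate $|\partial_x^lx^n|\le(2N/r)^lr^n$, valid for $|x|\le r/2$ and $l\le N$. This yields

$$
\mathcal I[f_2]\le C\omega^2\|f\|_1^2\Big(\frac C{\omega h^2}\Big)^{2N},\qquad
|c_n[f_2]|\le r^n\|f\|_1\Big(\frac C{\omega h^2}\Big)^{N}.
$$

Since $\omega h^2\to\infty$, the last factors decay faster than any exponential in $1/h$. Both $\omega$ and $\|f\|_1$ grow at most exponentially. Thus $f_2$ contributes $o(1)$, and for small $T$,

$$q_0(\chi_Ae^{i\omega x},\chi_Be^{i\omega x})\le-\gamma .$$

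**Normalization.** We have $\|\chi\|_\infty\le2\|f\|_1\|\varphi'\|_1\le C\varepsilon^{-1/2}/h$. Divide both switchings by this bound, and take $\zeta_A=\zeta_B=1/\sqrt2$ in (11). The result is $\mathcal N\ge h^2\varepsilon/C$, as required.

## Appendix C: Estimating the constants

Set $L=1$.

**Twins at rest.** Let $\nu_0$ be the midpoint of $J$, and test (14) on $\sqrt k\,e^{-i\nu_0k}$. If $\xi|J|\le\pi$, the resulting cosine is nonnegative. Using $I_1(2z)/z\ge1+z^2/2$ and then $\cos z\ge1-z^2/2$, we obtain

$$
\lambda\ge\int_Jd\nu\Big[\frac{\xi^2}4+\xi^4\Big(\frac{\nu^2}{18}-\frac{(\nu-\nu_0)^2}{72}\Big)-\frac{\xi^6\nu^2(\nu-\nu_0)^2}{480}\Big].
\tag{16}
$$

The series (15) and the polynomial (16) give the following bounds. In both uses of (15), successive terms from the fourth onward decrease by a factor greater than 6.

| $\Delta$ | $J$ | $\xi$ | Formula | Terms (rounded) | Bound |
|---|---|---|---|---|---|
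| $0$ | $[-1,1]$ | $1.31$ | (15) | $0.8581+0.1227+0.0140+0.0011+\cdots$ | $\lambda<0.997$ |
| $0$ | $[-1,1]$ | $1.352$ | (16) | $0.9140+0.0928-0.0051$ | $\lambda>1.001$ |
| $1.5$ | $[2/5,\,2]$ | $1.31$ | (16) | $0.686+0.419-0.007$ | $\lambda>1.09$ |
| $1.7$ | $[10/27,\,10/7]$ | $1.352$ | (15) | $0.484+0.199+0.050+0.008+\cdots$ | $\lambda<0.75$ |

Therefore

$$\xi_*|_{\Delta=1.5}<1.31<\xi_*|_{\Delta=0}<1.352<\xi_*|_{\Delta=1.7}.$$

Multiplication by $2\pi$ proves Theorem 4(d).

**Acceleration away from Bob.** In Theorem 3(c), $p_1=p_2=1$, $\beta=-2$ and $\alpha=a-2$. For $a=2$ and $\xi<\pi/2$, the real part of the phase factor in (6) is positive. The Bessel product is at least $1+ll'+(k-l)(k'-l')$, so

$$\mathrm{Re}\,\mathcal K\ge\sqrt{k/k'}\,(1+kk'/2)\sin k' .$$

Testing on $\sqrt k$ gives

$$\lambda\ge1-\cos\xi+\frac\xi3(\sin\xi-\xi\cos\xi).$$

At $\xi=1.31$ this exceeds $1.01$. Hence $\xi_*|_{a=2}<1.31$.

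**Acceleration towards Bob.** For $a=-2$ and $\xi=1.352$, split the Bessel product in (6) into 1 and a nonnegative remainder. The first part is a rank-one operator with norm $\sqrt{A_1A_2}$, where

$$
A_1=\int_0^\xi\frac{\sin^22k}{4k}dk\le\frac14\int_0^\pi\frac{\sin^2z}zdz<0.305,
$$

$$
A_2=\int_0^\xi\frac{\sin^2k}kdk\le\frac{\xi^2}2-\frac{\xi^4}{12}+\frac{\xi^6}{135}<0.681 .
$$

The remainder is bounded in modulus by $I_1(2\sqrt{kk'})-\sqrt{kk'}$. This is a positive operator with trace $\sum_{n\ge2}\xi^{2n}/[2(n!)^2]<0.514$. Thus $\lambda<0.456+0.514<1$, and $\xi_*|_{a=-2}>1.352$. Together with the table, this proves Theorem 3(c).
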